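# A short proof of Sobolev norm growth for gravity water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langella, Maspero, Murgante and Terracina proved that periodic deep-water gravity waves with constant vorticity γ, where γ²/g is a nonzero rational, have small solutions whose high Sobolev norms become arbitrarily large. We give a short proof of their theorem. Two waves of equal frequency push the surface particles together, and this compression raises the wavenumber of a short wave riding on them. The proof uses no paradifferential calculus, no long-time energy estimate at high regularity, and no computer algebra.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$, the water wave equations with gravity $g>0$, constant vorticity $\gamma$ and infinite depth are

$$
\begin{aligned}
\eta_t&=G(\eta)\psi+\gamma\eta\eta_x,\\
\psi_t&=-g\eta-\tfrac12\psi_x^2+\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}+\gamma\eta\psi_x+\gamma\partial_x^{-1}G(\eta)\psi .
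\end{aligned}\tag{1}
$$

Here $G(\eta)$ is the Dirichlet–Neumann operator. Both components of $u=(\eta,\psi)$ have mean zero, and the second equation is understood modulo constants. The irrotational part of the velocity has traces

$$B=\frac{G(\eta)\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V=\psi_x-\eta_xB .$$

With $\langle k\rangle=\max(1,|k|)$, write $\|f\|_s^2=\sum\langle k\rangle^{2s}|\hat f(k)|^2$ and

$$\|u\|_s=\|\eta\|_s+\|\psi\|_s,\qquad [\![u]\!]_s=\|u\|_{s+1/2}+\|V\|_s+\|B\|_s .$$

**Theorem.** *There is an absolute constant $s_0>3/2$ with the following property. Let $\gamma^2/g\in\mathbb Q\setminus\{0\}$, $s\ge 2s_0+4$ and $\delta,K>0$. Then (1) has a $C^\infty$ solution on some interval $[0,T]$ such that*

$$[\![u(0)]\!]_s\le\delta,\qquad \sup_{[0,T]}[\![u]\!]_{s_0}\le\delta,$$

$$\sup_{[0,T]}\|\eta\|_{s+1/2}\ge K,\qquad \sup_{[0,T]}\|V\|_s\ge K,\qquad \sup_{[0,T]}\|B\|_s\ge K.\tag{2}$$

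This contains the main result of Langella, Maspero, Murgante and Terracina [LMMT, Theorem 1.2], which is stated for $s>5s_0$ and with $2\delta$ in the low-norm bound.

**Previous work.** To my knowledge, [LMMT] gives the only earlier proof. It builds on the work of Maspero and Murgante [MM] on a model equation. It uses a paradifferential normal form, an analysis of four-wave resonances for arithmetically selected pairs of modes, computer-checked Birkhoff coefficients, a Mourre estimate, and a virial argument to separate the three norms in (2).

**What is new.** The contribution is the proof, which rests on three simplifications.

1. If solutions of arbitrarily small energy leave a fixed Sobolev ball, then all three norms in (2) are already large (§3). We may therefore assume that solutions stay in the ball. Interpolation then absorbs every loss of derivatives.
2. We first build a smooth background solution and only then send the wavenumber of a perturbation to infinity. The high-frequency analysis becomes linear geometric optics on a fixed time interval, and it treats $\eta,V,B$ together (§4).
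3. The background, of amplitude $\varepsilon$, is needed only for times $O(\varepsilon^{-2})$. Gronwall's inequality then handles finitely many unknown resonances, so they need not be classified. The cubic coefficients are needed only in the irrotational limit (§5).

The argument is a dichotomy. It does not reproduce the quantitative time scale obtained in the proof in [LMMT], which is not part of their theorem's statement.

**Credit.** From [LMMT] I take the two-wave resonance, the choice of amplitudes that makes the effective transport vanish somewhere, and the idea of an $L^2$ bootstrap against an a priori high norm. No result of that paper is used. Turning Lagrangian deformation into norm growth by a high-frequency perturbation is an idea from the Euler equations, due to Koch [K]; see also [BL, AS]. The modulation of short waves by long ones [LS] and the conservation of wave action [BG] are classical.

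## 2. Standard facts and reduction to three propositions

Rescaling $t$ and $\psi$ by constants, we take $g=1$. Write (1) as $u_t=F(u)$, and put

$$U=V-\gamma\eta,\qquad D_t=\partial_t+U\partial_x,\qquad a=1+D_tB .$$

Surface particles move by $X_t=U(t,X)$ with $X(0,\alpha)=\alpha$. Let $\varphi(t,\cdot)$ be the inverse of $X(t,\cdot)$. Then $D_t\varphi=0$, $\varphi_x>0$, and $\varphi-x$ is periodic.

The Cauchy–Riemann equations and the tangential Euler equation at the surface give

$$G(\eta)V=B_x,\qquad G(\eta)B=-V_x,\qquad a\eta_x=\gamma B-D_tV .\tag{3}$$

The last identity is the $x$-derivative of the second equation in (1).

Throughout, $\sigma\in\mathbb N+\frac12$ is a large absolute constant, fixed in §5.1, and $s_0=\sigma-1$. We use four standard facts.

**(S1) Analyticity** [BMV, Theorem 1.2]. For $\mu\in\mathbb N+\frac12$ with $\mu\ge\frac72$, the map $\eta\mapsto G(\eta)\in\mathcal L(H^\mu,H^{\mu-1})$ is analytic near $0$ in $H^\mu$. Hence $F,V,B$ are analytic from a ball of $H^\mu$ to $H^{\mu-1}$.

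**(S2) Structure of $G$.** The shape derivative is $dG(\eta)[h]\psi=-G(\eta)(Bh)-(Vh)_x$ [La]. If $\eta$ is smooth and small in $H^\sigma$, then $G(\eta)-|D|$ has a smooth kernel, with uniform bounds when $\eta$ is bounded in $C^\infty$ [BM, Proposition 2.37].

**(S3) Energy** [W]. The integral $\int\big(\psi G(\eta)\psi+\eta^2-\gamma\psi_x\eta^2+\frac13\gamma^2\eta^3\big)dx$ is conserved. For $\|u\|_\sigma$ small it is comparable to $\|\eta\|_0^2+\|\psi\|_{1/2}^2$.

**(S4) Local theory** [IT, Theorem 1]. A smooth datum in a small open ball of $H^\sigma$ has a unique smooth solution, which continues as long as it stays in the ball.

In [IT] the continuation criterion is stated in conformal variables and includes the periodic case. It requires a nondegenerate parametrization, a positive lower bound on $a$, and bounds on norms dominated by the $C^2$ norms of the parametrization and the velocity. These conditions hold in a small ball of $H^\sigma$, by the boundary regularity of conformal maps.

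Fix $r>0$ so small that these facts apply on the ball $\|u\|_\sigma\le r$, with uniform bounds in (S1) for $\mu\le\sigma$. We also require that on this ball

$$|\eta_x|\le1,\qquad \tfrac12\le a\le2,\qquad \|G(\eta)-|D|\|_{H^\sigma\to H^{\sigma-1}}\le\tfrac12 .$$

A smooth solution that stays in the ball is called *small*. By (S3) and interpolation, small solutions satisfy

$$\|\eta(t)\|_0+\|\psi(t)\|_{1/2}\lesssim\|u(0)\|_1,\qquad \|u(t)\|_\mu\lesssim\|u(0)\|_1^{1-\mu/\sigma}\quad(0\le\mu\le\sigma).\tag{4}$$

Fix $s\ge2\sigma+2$ and $\delta>0$. A smooth datum $u_0$ is *$\varepsilon_0$-admissible* if $[\![u_0]\!]_s\le\delta$ and $\|u_0\|_{\sigma+1}\le\varepsilon_0$. Consider the hypothesis

**(H)** Every $\varepsilon_0$-admissible datum generates a small solution on $[0,\infty)$.

**Proposition 1.** *Let $u_n$ be small solutions on $[0,T_n]$ with $\|u_n(0)\|_{\sigma+1}\to0$. If one of $\eta_n,V_n,B_n$ is bounded in $H^s$, uniformly in $n$ and $t$, then $\sup_{[0,T_n]}\|u_n\|_\sigma\to0$.*

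**Proposition 2.** *Assume (H), and let $\lambda\ge2$. Suppose that a smooth solution satisfies, for some $T>0$,*

$$[\![u(0)]\!]_s\le\delta/2,\qquad \|u(0)\|_{\sigma+1}\le\varepsilon_0/2,\qquad \max_x\varphi_x(T,x)>\lambda.\tag{5}$$

*Then the solution with some $\varepsilon_0$-admissible datum satisfies (2) with $K=\delta\lambda^s/50$.*

**Proposition 3.** *Assume (H) and $\gamma^2\in\mathbb Q\setminus\{0\}$. For every $\lambda\ge2$, some smooth solution satisfies (5) for some $T>0$.*

**Proof of the Theorem.** Choose $r_1<r$ such that $\|u\|_\sigma\le r_1$ implies $[\![u]\!]_{s_0}\le\delta$.

Suppose that for every large $n$, the solution with some $1/n$-admissible datum reaches $\|u\|_\sigma=r_1$, first at time $T_n$. Proposition 1, applied to subsequences, shows that each of the three suprema in (2) over $[0,T_n]$ tends to infinity. This proves the theorem in this case.

Otherwise there is $\varepsilon_0<r_1$ such that all solutions with $\varepsilon_0$-admissible data keep $\|u\|_\sigma<r_1$. They are global by (S4), so (H) holds, and they satisfy $[\![u]\!]_{s_0}\le\delta$. Apply Propositions 3 and 2 with $\lambda$ large. ∎

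## 3. Proof of Proposition 1

For $y\in C^2([0,T];\mathbb C)$ and $M_i=\sup|y^{(i)}|$, we have

$$M_1\le2|y'(0)|+3\sqrt{M_0M_2}.\tag{6}$$

Indeed, if $M_1=|y'(t_0)|>2|y'(0)|$, then $t_0\ge\tau:=M_1/(2M_2)$. Taylor's formula on $[t_0-\tau,t_0]$ gives $2M_0\ge M_1\tau-M_2\tau^2/2=3M_1^2/(8M_2)$.

We drop the index $n$; all $o(1)$ terms are uniform in $t$. By (4) and (S1), the functions $\eta,V,B$ and their first two time derivatives are $o(1)$ in $L^2$.

Let $f$ be the one that is bounded in $H^s$. Interpolation gives $\|f\|_\sigma=o(1)$. Apply (6) to each Fourier coefficient of $f$, with $M_0\lesssim\langle k\rangle^{-s}$ and $M_2=o(1)$. This gives

$$\|f_t\|_{\sigma-1}^2\lesssim\|f_t(0)\|_{\sigma-1}^2+o(1)\sum_k\langle k\rangle^{2\sigma-2-s}=o(1).$$

If $f=\eta$, then $G(\eta)\psi=\eta_t-\gamma\eta\eta_x$ is $o(1)$ in $H^{\sigma-1}$, so $\|\psi\|_\sigma=o(1)$.

If $f$ is $V$ or $B$, let $\tilde f$ be the other one. By (3),

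$$\tilde f_x=\pm G(\eta)f,\qquad \tilde f_{tx}=\pm\big(G(\eta)f_t+dG(\eta)[\eta_t]f\big).$$

Since $\eta_t$ is bounded in $H^{\sigma-1}$, (S1) gives $\|\tilde f\|_\sigma+\|\tilde f_t\|_{\sigma-1}=o(1)$. Thus $V$, $B$, $D_tV$ and $a-1$ are $o(1)$ in the algebra $H^{\sigma-1}$. The same follows for $\eta_x=(\gamma B-D_tV)/a$ and $\psi_x=V+B\eta_x$. ∎

## 4. Proof of Proposition 2

Let $u$ satisfy (5), and write $G=G(\eta)$. Choose a smooth real periodic $\chi$ with $\|\chi\|_0=1$, and a short interval $I=[T',T]$, such that

$$\varphi_x(t,x)\ge\lambda\quad\text{whenever } t\in I \text{ and } \varphi(t,x)\in\operatorname{supp}\chi .$$

Put $\kappa=\delta/10$. For large integers $N$, let $u_N$ be the solution with datum

$$u_N(0)=u(0)+\big(0,\;2\kappa N^{-s-1}\chi(x)\cos Nx\big),$$

with the mean removed. Constants in this section may depend on $u,T,\chi$, but not on $N$.

Suppose that $c$ and $\theta_x/N$ are bounded in $C^\infty$, that $\theta_x\gtrsim N$, and that $e^{i\theta}$ is periodic. Then (S2) and nonstationary phase give

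$$G(ce^{i\theta})=-i\partial_x(ce^{i\theta})+O(N^{-\infty})\quad\text{in }C^\infty .\tag{7}$$

The functions $V,B$ are linear in $\psi$. By (7), the perturbation changes each of them at $t=0$ by at most $2\kappa+o(1)$ in $H^s$. The perturbation itself tends to $0$ in $H^{s+1/2}$. Hence $u_N(0)$ is admissible for large $N$, and $u_N$ is small by (H).

### Step 1. The linearized equation

For a variation $(h,\dot\psi)$ of $u$, let $w=\dot\psi-Bh$ be Alinhac's good unknown. By (S2), the linearization of (1) is

$$D_th=Gw-U_xh,\qquad D_t\dot\psi=-h+B(Gw-U_xh)+\gamma\partial_x^{-1}Gw .$$

In terms of $Z=(h,w)$, with $w$ taken modulo constants, this reads

$$\mathcal PZ:=\big((D_t+U_x)h-Gw,\;\;D_tw+ah-\gamma\partial_x^{-1}Gw\big)=0 .$$

With $\|Z\|_E=\|h\|_0+\||D|^{1/2}w\|_0$, every smooth $Z$ satisfies

$$\|Z(t)\|_E\lesssim\|Z(0)\|_E+\int_0^t\|\mathcal PZ\|_E\,dt',\qquad 0\le t\le T.\tag{8}$$

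To see this, differentiate $\int(ah^2+w|D|w)\,dx$. The cross terms combine to $2\int ah(G-|D|)w$, which is bounded by (S2). The transport of $h$ is handled by integration by parts. The transport of $w$ gives $-\int w_x[U,\mathsf H]w_x$, where $\mathsf H=\partial_x^{-1}|D|$ is the Hilbert transform and the commutator is smoothing. Finally, $\partial_x^{-1}G$ has order zero. Gronwall's inequality gives (8).

Now let $(h,\dot\psi)=u_N-u$. Both solutions are small and $\sigma\ge14$, so Taylor's formula and interpolation give

$$\|\mathcal PZ\|_E\lesssim\|u_N-u\|_{7/2}^2\lesssim\|u_N-u\|_0^{3/2}\lesssim\|Z\|_E^{3/2}\lesssim\|Z\|_E .$$

By (8) and Gronwall's inequality, $\|Z\|_E\lesssim N^{-s-1/2}$ on $[0,T]$. Consequently

$$\|\mathcal PZ\|_E+\|u_N-u\|_{7/2}^2\lesssim N^{-s-1}.\tag{9}$$

### Step 2. Geometric optics

Put $\zeta=\sqrt{a\varphi_x}$. Define smooth functions $S$ and $b$ by the transport equations

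$$D_tS=\zeta,\qquad \frac\zeta aD_tb+(D_t+U_x)\Big(\frac{\zeta b}a\Big)=i\Big(S_x-\frac{\gamma\zeta}a\Big)b,\tag{10}$$

with $S(0)=0$ and $b(0)=\chi$. The support of $b$ moves with the particles. Multiplying the second equation by $\bar b$ and taking real parts gives $(D_t+U_x)(\zeta|b|^2/a)=0$. Thus wave action is conserved:

$$\frac1{2\pi}\int\frac\zeta a|b|^2\,dx=\frac1{2\pi}\int a(0)^{-1/2}\chi^2\,dx\ge\frac12 .\tag{11}$$

Set

$$\theta_\pm=N\varphi\pm\sqrt N S,\qquad w_\pm=be^{i\theta_\pm},\qquad h_\pm=-a^{-1}(D_t+i\gamma)w_\pm .$$

By (7), the second component of $\mathcal P(h_\pm,w_\pm)$ is $O(N^{-\infty})$. The first component is $e^{i\theta_\pm}$ times

$$N\Big(\frac{\zeta^2}a-\varphi_x\Big)b\mp i\sqrt N\Big(\frac\zeta a(D_t+i\gamma)b+(D_t+U_x)\frac{\zeta b}a-iS_xb\Big)+O(1),$$

and both brackets vanish. Let

$$Z^{\rm app}=\kappa N^{-s-1}\operatorname{Re}\sum_\pm(h_\pm,w_\pm).$$

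At $t=0$ its second component agrees with that of $Z$, and the terms of size $\sqrt N$ cancel in $h_++h_-$. So (8) and (9) give

$$\|Z-Z^{\rm app}\|_E\lesssim N^{-s-1}\quad\text{on }[0,T].\tag{12}$$

### Step 3. The three norms

Linearizing $V+\eta_xB=\psi_x$ and $B-\eta_xV=G(\eta)\psi$ gives

$$\dot V+\eta_x\dot B=w_x+B_xh,\qquad \dot B-\eta_x\dot V=Gw-V_xh .$$

Let $(f,m)$ be one of $(\eta,s+\frac12)$, $(V,s)$, $(B,s)$. By (7), (9) and (12),

$$f(u_N)-f(u)=\kappa N^{-m}\Big(\operatorname{Re}\big(ce^{i\theta_+}+c'e^{i\theta_-}\big)+O_{L^2}(N^{-1/2})+O_{H^{-1/2}}(N^{-1})\Big),\tag{13}$$

where $c'=\pm c$ and, respectively,

$$c=-\frac{i\zeta b}a,\qquad c=\frac{i\varphi_xb}{1-i\eta_x},\qquad c=\frac{\varphi_xb}{1-i\eta_x}.$$

For $t\in I$ we have $\varphi_x\ge2$ on the support of $b$. In all three cases this gives $|c|^2\ge\zeta|b|^2/a$, so $\|c\|_0\ge\frac12$ by (11).

Pair (13) with $ce^{i\theta_+}$, whose $H^{1/2}$ norm is $O(N^{1/2})$, and integrate over $I$. The smooth function $f(u)$ contributes $O(N^{-\infty})$. The oscillatory cross terms tend to zero by nonstationary phase; for the phase $\theta_+-\theta_-=2\sqrt NS$ this uses $D_tS>0$. Hence

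$$\int_I\langle f(u_N),ce^{i\theta_+}\rangle\,dt=\kappa N^{-m}\Big(\frac12\int_I\|c\|_0^2\,dt+o(1)\Big).\tag{14}$$

On the other hand, for every $m\ge0$ and uniformly on $I$,

$$\|ce^{i\theta_+}\|_{-m}\le(\lambda N)^{-m}\big(\|c\|_0+o(1)\big).\tag{15}$$

For integer $m$, this follows by writing

$$ce^{i\theta_+}=\partial_x^m\big[(i\partial_x\theta_+)^{-m}ce^{i\theta_+}\big]+N^{-1}c_Ne^{i\theta_+},$$

with $c_N$ bounded in $C^\infty$. Iterating the identity shows that the last term is $O(N^{-m-1})$ in $H^{-m}$. Interpolation gives (15) for all $m$.

Comparing (14) and (15) yields

$$\liminf_{N\to\infty}\,\sup_I\|f(u_N)\|_m\ge\kappa\lambda^m/4\ge\delta\lambda^s/40$$

for each of the three pairs $(f,m)$. ∎

## 5. Proof of Proposition 3

### 5.1. A polynomial normal form

Expand $F=L+F_2+F_3+\cdots$ in homogeneous terms. From (S2), $G(\eta)=|D|+G_1+G_2+\cdots$, where

$$G_1=-\partial_x\eta\partial_x-|D|\eta|D|,\qquad G_2=\tfrac12\partial_x^2\eta^2|D|+\tfrac12|D|\eta^2\partial_x^2+|D|\eta|D|\eta|D| .$$

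Thus, with means removed,

$$
\begin{aligned}
Lu&=\big(|D|\psi,\;-\eta+\gamma\mathsf H\psi\big),\\
F_2(u)&=\big(G_1\psi+\gamma\eta\eta_x,\;\tfrac12(|D|\psi)^2-\tfrac12\psi_x^2-\gamma\mathsf H(\eta|D|\psi)\big),\\
F_3(u)&=\big(G_2\psi,\;-(|D|\psi)\,(\eta\psi_{xx}+|D|(\eta|D|\psi))+\gamma\partial_x^{-1}G_2\psi\big).
\end{aligned}\tag{16}
$$

A *mode* is a pair $j=(k,\omega)\in(\mathbb Z\setminus\{0\})\times\mathbb R$ with

$$k+\gamma\omega=\omega^2\operatorname{sgn}k,\qquad\text{that is,}\qquad \omega=\tfrac12\big(\gamma\operatorname{sgn}k\pm\sqrt{\gamma^2+4|k|}\big).\tag{17}$$

The vectors $e_j=(1,-i\omega/|k|)e^{ikx}$ satisfy $Le_j=-i\omega e_j$. Every real mean-zero pair has an expansion $v=\sum v_je_j$ with $v_{-j}=\bar v_j$. The norm $|v|_\mu=(\sum|k|^{2\mu}|v_j|^2)^{1/2}$ is equivalent to that of $H^\mu\times H^{\mu+1/2}$.

We need three facts about modes. Write $\gamma^2=p/q$ with $p,q\in\mathbb N$.

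**(a)** *No three modes add up to zero* (as in [IT]). Otherwise, adding the relations (17) gives, after relabelling, $\omega_1^2+\omega_2^2=\omega_3^2=(\omega_1+\omega_2)^2$. But no $\omega_i$ is zero.

**(b)** *A nonzero sum of at most four frequencies $\omega_i$ has modulus $\gtrsim(\max|k_i|)^{-16}$.* Indeed, $q$ times the sum is an algebraic integer of degree at most $32$. Its conjugates are $O(\max|k_i|^{1/2})$, and their product is a nonzero integer.

**(c)** *A given nonzero vector is the difference $j-j'$ of only finitely many pairs of modes.* Along an infinite family, $|k|\to\infty$ with $k-k'$ fixed. By (17), the only possible finite limit of $\omega-\omega'$ is $0$, so $\omega=\omega'$. Eventually $k$ and $k'$ have the same sign, and then (17) gives $k=k'$.

In these coordinates, the $j$th component of $F_d(v)$ is a sum of monomials $v_{j_1}\cdots v_{j_d}$ with $k=k_1+\dots+k_d$. The coefficients grow polynomially. They are purely imaginary, because $F$ anticommutes with the involution $(\eta,\psi)(x)\mapsto(\eta,-\psi)(-x)$, which conjugates every $v_j$.

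Divide each coefficient of $F_2$ by $i(\omega-\omega_1-\omega_2)$, which is nonzero by (a). This gives a quadratic map $Q$, with real coefficients, such that

$$dQ(v)Lv-LQ(v)=F_2(v).\tag{18}$$

Put

$$C(v)=F_3(v)+dF_2(v)Q(v).$$

Let $R$ consist of the resonant monomials of $C$, namely those with $j=j_1+j_2+j_3$. The coefficients of $R$ are purely imaginary. The same division gives a cubic map $Q_3$ with $dQ_3(v)Lv-LQ_3(v)=C(v)-R(v)$.

Up to terms of degree four, the substitution $u=v+Q(v)+Q_3(v)$ turns $v_t=Lv+R(v)$ into $u_t=F(u)$. We *define* $v=\Theta(u)$, where $\Theta$ is the formal inverse of this substitution truncated at degree three. No map needs to be invertible.

By (b), all these polynomial maps have polynomially bounded coefficients, with absolute exponents. Together with (S1), this gives an absolute integer $M$ with the following properties. The maps $Q,R,\Theta$ lose at most $M$ derivatives, and with $\mu=M+4$ every small solution satisfies

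$$
\begin{gathered}
|v|_{\sigma-M}\lesssim1,\qquad |u-v|_\mu\lesssim\|u\|_{\mu+M}^2,\\
|u-v-Q(v)|_\mu\lesssim\|u\|_{\mu+M}^3,\qquad |v_t-Lv-R(v)|_\mu\lesssim\|u\|_{\mu+M}^4 .
\end{gathered}\tag{19}
$$

We now fix $\sigma\ge100(\mu+M)$.

### 5.2. Two waves of equal frequency

For a large integer $n$, put

$$\Omega=n\sqrt{pq},\qquad k_\pm=\pm\Omega^2-\gamma\Omega\in\mathbb Z,\qquad \ell=k_+-k_-=2\Omega^2 .$$

Then $j_\pm=(k_\pm,\Omega)$ are modes. Let $\Lambda=\{\pm j_+,\pm j_-\}$ and $A_\pm=v_{j_\pm}$.

A sum of three elements of $\Lambda$ has $\omega=m_1\Omega$ and $k+\gamma\omega=m_2\Omega^2$, with $m_1,m_2\in\{\pm1,\pm3\}$. If it is a mode, then (17) gives $|m_2|=m_1^2$, so the sum lies in $\Lambda$. Since $j_+,j_-$ are linearly independent, two of the summands then cancel. Therefore, if $v$ is supported on $\Lambda$, so is $R(v)$, and

$$R(v)_{j_\pm}=-i\nu_\pm A_\pm,\tag{20}$$

where $\nu_\pm$ are real linear forms in $(|A_+|^2,|A_-|^2)$.

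**Lemma 4 (frequency shifts).** *As $n\to\infty$, the linear form $\Omega^{-5}\nu_\pm$ converges to $2|A_\pm|^2-4|A_\mp|^2$.*

These are the classical irrotational shifts; compare [LP].

*Proof.* Multiply $(t,x,\eta,\psi)$ by $(\Omega,\Omega^2,\Omega^2,\Omega^3)$. This replaces $\gamma$ by $\beta=\gamma/\Omega\to0$, replaces $j_\pm$ by $(\pm1-\beta,1)$, and divides the coefficients of $\nu_\pm$ by $\Omega^5$.

We first check that we may set $\beta=0$. Apart from the removal of means, the symbols in (16) are jointly continuous in $\beta$ and the wavenumbers at $\beta=0$. Up to conjugation, $Q(v)$ has components at

$$(k,\omega)=2j_+,\quad 2j_-,\quad j_+-j_-,\quad j_++j_- .$$

By (18), each solves a $2\times2$ system with bounded entries and determinant $|k|+\beta\omega\operatorname{sgn}k-\omega^2$. These determinants tend to $-2,-2,2,-4$. Only the last wavenumber tends to zero. There the forcing $F_2$ tends to zero as well: its first component is an $x$-derivative, and in the second the contributions of $(|D|\psi)^2$ and $\psi_x^2$ cancel. So this component disappears in the limit, just as it is absent for $\beta=0$.

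For $\beta=0$, write $v=(h,z)e^{ix}+\text{c.c.}$, where $h=A_++\bar A_-$ and $z=-i(A_+-\bar A_-)$. The linear flow is $h_t=z$, $z_t=-h$. From (16) and (18),

$$F_2(v)=(0,z^2)e^{2ix}+\text{c.c.},\qquad Q(v)=(h^2,hz)e^{2ix}+\text{c.c.}$$

The coefficient of $e^{ix}$ is $(-2h^2\bar z,\,0)$ in $dF_2(v)Q(v)$ and $(-h^2\bar z,\,\bar hz^2)$ in $F_3(v)$. Since $A_+=(h+iz)/2$,

$$C(v)_{j_+}=\tfrac12\big(-3h^2\bar z+i\bar hz^2\big).$$

Its resonant part is $-2i(|A_+|^2-2|A_-|^2)A_+$. Reflection in $x$ gives $\nu_-$. ∎

The linear and quadratic parts of $U$ are $U_1=\psi_x-\gamma\eta$ and $U_2=-\eta_x|D|\psi$. By (17), $U_1(e_j)=(k/\omega)e^{ikx}$. Define the linear displacement $\xi$ by $\xi(e_j)=(ik/\omega^2)e^{ikx}$, so that $\xi(Lv)=U_1(v)$. The second-order particle drift is

$$\mathcal D(v)=U_1(Q(v))+U_2(v)-\xi(v)_x\,U_1(v).$$

**Lemma 5 (drift).** *For $v$ supported on $\Lambda$,*

$$\mathcal D(v)=d_+|A_+|^2+d_-|A_-|^2-2\gamma^3\operatorname{Re}\big(A_+\bar A_-e^{i\ell x}\big)+\cdots,\qquad d_\pm=2k_\pm\Omega+\frac{2k_\pm^3}{\Omega^3},$$

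*where the omitted monomials are $A_+^2$, $A_-^2$, $A_+A_-$ and their conjugates.*

*Proof.* For modes $j=(k,\Omega)$ and $j'=(k',\Omega)$, the coefficient of $v_j\bar v_{j'}e^{i(k-k')x}$ in $U_2-\xi_xU_1$ is

$$(k+k')\big(\Omega+kk'/\Omega^3\big).$$

For $j=j'=j_\pm$ this is $d_\pm$, and $U_1(Q(v))$ contributes nothing because it has mean zero.

For $(j,j')=(j_+,j_-)$ we have $k+k'=-2\gamma\Omega$ and $kk'=\gamma^2\Omega^2-\Omega^4$, so the coefficient is $-2\gamma^3$. It remains to add $U_1(Q(v))$. The monomial $A_+\bar A_-e^{i\ell x}$ has coefficient zero in both $\eta\psi_x$ and $\eta|D|\psi$. By (16), its coefficient in $F_2(v)$ is therefore $(i\gamma\ell,\ell)$. Its time frequency is zero, so (18) reads $-LQ=F_2$, and its coefficient in $Q(v)$ is $(\ell-\gamma^2,-i\gamma)$. Applying $U_1$ gives $\gamma^3$. The total is $-\gamma^3$. ∎

Since $d_\pm=(\pm4+o(1))\Omega^3$, Lemma 4 gives

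$$\ell\big(d_+|A_+|^2+d_-|A_-|^2\big)-(\nu_+-\nu_-)=\Omega^5\Big((2+o(1))|A_+|^2-(2+o(1))|A_-|^2\Big).$$

Fix $n$ so large that the two coefficients have opposite signs. We can then fix $\rho_\pm>0$ such that, with $\nu_\pm^*=\nu_\pm(\rho_+^2,\rho_-^2)$,

$$\ell\big(d_+\rho_+^2+d_-\rho_-^2\big)=\nu_+^*-\nu_-^* .\tag{21}$$

This says that the mean drift of the particles equals the speed of the interference pattern.

### 5.3. The two waves persist

Let $u$ be the solution with datum

$$u(0)=\varepsilon\sum_\pm\rho_\pm(e_{j_\pm}+e_{-j_\pm}).$$

For small $\varepsilon$ it satisfies the first two conditions of (5), so it is global and small by (H). Fix any $\tau_*>0$ and put $T=\tau_*\varepsilon^{-2}$. Constants may now depend on $\tau_*$, but not on $\varepsilon$. We claim that on $[0,T]$,

$$|v-\varepsilon v^0|_\mu\lesssim\varepsilon^{1.4},\qquad v^0=\sum_\pm\rho_\pm e^{-i(\Omega+\varepsilon^2\nu_\pm^*)t}e_{j_\pm}+\text{c.c.}\tag{22}$$

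By (4), $\|u\|_{\mu+M}\lesssim\varepsilon^{0.99}$. Then (4) and (19) give $|v|_0\lesssim\varepsilon$, $|v|_\mu\lesssim\varepsilon^{0.99}$, and, in the norm $|\cdot|_\mu$,

$$v_t=Lv+R(v)+O(\varepsilon^{3.9}),\qquad u=v+Q(v)+O(\varepsilon^{2.9}).\tag{23}$$

Let $v^\perp$ be the part of $v$ outside $\Lambda$, and let $y=|v^\perp|_0^2$. Then $y(0)\lesssim\varepsilon^4$. As long as $y\le\varepsilon^3$, interpolation with $|v|_{\sigma-M}\lesssim1$ gives $|v^\perp|_\mu\lesssim\varepsilon^{1.48}$, and

$$y'=2\operatorname{Re}\sum_{j\notin\Lambda}\bar v_jR(v)_j+O(\varepsilon^{5.4}).$$

Sort the monomials $\bar v_jv_{j_1}v_{j_2}v_{j_3}$ by the number of $j_1,j_2,j_3$ that lie outside $\Lambda$.

- **None.** There are no such terms, by §5.2.
- **Exactly one**, say $j_1$. If $j_1=j$, the monomial is $|v_j|^2|v_{j_2}|^2$ with an imaginary coefficient, so it contributes nothing. Otherwise $j-j_1$ is a nonzero element of the finite set $\Lambda+\Lambda$. By (c) there are finitely many such terms, and they contribute $O(\varepsilon^2y)$.
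- **At least two.** These contribute $O(|v^\perp|_0\,|v^\perp|_\mu^2\,|v|_\mu)=O(\varepsilon^{5.4})$.

Thus $y'\lesssim\varepsilon^2y+\varepsilon^{5.4}$, and Gronwall's inequality gives $y\lesssim\varepsilon^{3.4}$. For small $\varepsilon$, the bound $y\le\varepsilon^3$ therefore persists on $[0,T]$.

Now (20) and (23) give

$$A_\pm'=-i\big(\Omega+\nu_\pm(|A_+|^2,|A_-|^2)\big)A_\pm+O(\varepsilon^{3.4}),\qquad A_\pm(0)=\varepsilon\rho_\pm+O(\varepsilon^2).$$

Since $\nu_\pm$ is real, $|A_\pm|=\varepsilon\rho_\pm+O(\varepsilon^{1.4})$. Hence $A_\pm'=-i(\Omega+\varepsilon^2\nu_\pm^*)A_\pm+O(\varepsilon^{3.4})$, and integration proves (22).

### 5.4. The particles are pushed together

Let $X(t)$ be a particle path, and remove its linear oscillation by setting $Y=X-\xi(v)(X)=X+O(\varepsilon)$. By (23) and then (22),

$$
\begin{aligned}
Y_t&=\big(U-\xi(v_t)-\xi(v)_xU\big)(X)\\
&=\mathcal D(v)(X)+O(\varepsilon^{2.9})\\
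&=\varepsilon^2\mathcal D(v^0)(Y)+O(\varepsilon^{2.4}).
\end{aligned}
$$

Put $\tau=\varepsilon^2t$ and $\vartheta=\ell Y-(\nu_+^*-\nu_-^*)\tau$. Lemma 5 and (21) give

$$\frac{d\vartheta}{d\tau}=-c_0\cos\vartheta+\operatorname{Re}\big(\Gamma(\tau,\vartheta)e^{-2i\Omega\tau/\varepsilon^2}\big)+O(\varepsilon^{0.4}),\qquad c_0=2\ell\gamma^3\rho_+\rho_-\ne0 .$$

Here $\Gamma$ is independent of $\varepsilon$ and is bounded together with its derivatives. Since $d\vartheta/d\tau$ is bounded, one integration by parts shows that the integral of the oscillating term is $O(\varepsilon^2)$. By Gronwall's inequality, as $\varepsilon\to0$ the function $\vartheta$ converges uniformly on $[0,\tau_*]$ to the solution of

$$\vartheta'=-c_0\cos\vartheta,\qquad \vartheta(0)=\ell X(0).$$

The solutions of this equation starting at $0$ and at $1$ converge to the same equilibrium. Choose $\tau_*$ so that they differ by less than $1/(2\lambda)$ at time $\tau_*$. Then, for small $\varepsilon$,

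$$0<X(T,1/\ell)-X(T,0)<\frac1{\lambda\ell}.$$

By the mean value theorem, the inverse map $\varphi(T,\cdot)$ has derivative larger than $\lambda$ somewhere. This is the last condition in (5). Proposition 3, and with it the Theorem, is proved. ∎
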